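# A short computation of the Real syntomic cohomology of $BP_{\mathbb R}\langle n\rangle$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini-Knoll, Kong and Quigley computed the Real syntomic cohomology of the $C_2$-commutative forms of $BP_{\mathbb R}\langle n\rangle$ for $-1\le n\le2$. We give a short proof, uniform in $n$. Once a strongly even cover is known, the answer is determined by one ordinary cochain complex. We cancel an acyclic subcomplex and write down a basis for the cohomology of the rest.

## 1. The theorem

Fix $-1\le n\le 2$, and put $h=n+1$ and $q=2^h$. Let $R$ be the 2-completion of any $C_2$-$\mathbb E_\infty$ form of $BP_{\mathbb R}\langle n\rangle$. Thus $R$ is strongly even, with underlying homotopy ring $\mathbb Z_2[v_1,\dots,v_n]$, or $\mathbb F_2$ if $n=-1$. Let $\rho=1+\sigma$ be the regular representation, and put
$$k=H\underline{\mathbb F}_2,\qquad M_2=\pi_\star k,\qquad T^*=\mathrm{gr}^*_{\rm mot}\mathrm{TCR}(R)/(\bar v_0,\dots,\bar v_n).$$
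For $S\subseteq\{1,\dots,h\}$, a subscript $S$ denotes the product over $S$.

**Theorem** ([AKQ, Theorem D]). *If $n\ge0$, there are classes*
$$\partial\in\pi_{-1}T^0,\qquad \lambda_j\in\pi_{2^j\rho-1}T^{2^j},\qquad \Xi_j\in\pi_{2^{j-1}\rho-1}T^{2^{j-1}}\qquad(1\le j\le h)$$
*such that $\pi_\star T^*$ is the free $M_2[\bar v_{n+1}]$-module on the products*
$$\lambda_S,\qquad \partial\lambda_S,\qquad \Xi_j\lambda_S\quad(j\notin S).\tag{1}$$
*If $n=-1$, then $T^*=H\underline{\mathbb Z}_2\{1,\partial\}$, concentrated in weight $0$. In particular $\pi_\star(T^*/\bar v_0)=M_2\{1,\partial\}$.*

As in [AKQ, §9.6], the formula describes a module with a named basis. It is not a presentation of the ring (see §7). For $n=-1$, the formula of Theorem D is the first page of the $2$-Bockstein spectral sequence, and we have stated the abutment, as in [AKQ, §9.2].

**Previous work.** The only proof I know is that of [AKQ]. It develops a flat topology, equivariant suspension maps and equivariant power operations. It computes $\mathrm{THR}$, $\mathrm{TCR}^-$ and $\mathrm{TPR}$ by $RO(C_2)$-graded spectral sequences, proves a Real Segal conjecture, and treats $n=-1$, $n=0$ and $n=1,2$ in turn.

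The nonequivariant answer is due to [BMS], [LW] and [HRW] for $n=-1,0,1$. Angelini-Knoll [AK] obtained it for $MU$-algebra forms of every height. We do not use these computations.

**What is new.** The statement is that of [AKQ]; the proof is new in three ways.

1. Equivariance is removed in one step. The fixed points of $\Sigma^{-w\rho}T^w$ equal its underlying spectrum, so no $RO(C_2)$-graded spectral sequence is needed.
2. The cover is shown to be strongly even by a dimension count, without computing the equivariant homotopy of $\mathrm{THR}(R)$. Descent holds because the relevant Čech nerves split.
3. The nonequivariant calculation is also shorter. It needs no Segal conjecture, and it computes neither $\mathrm{TC}^-$ nor $\mathrm{TP}$.

Several ideas are borrowed. The Thom spectrum $W$, the obstruction theory for it, the use of the right unit on $t$, and the comparison of $v_{n+1}$ with the 2-series come from [HRW], with Real versions in [AKQ]. Producing the $\lambda_j$ from $K_3(\mathbb Z)$ by power operations follows [AR]. The principle behind item 1 appears for the sphere in [BHS] and for discrete rings in [Par].

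## 2. Definitions and quoted results

"Ring" means $C_2$-$\mathbb E_\infty$-ring. Rings and their tensor products are implicitly 2-completed. For a $C_2$-spectrum $M$, we write $M^e$ for the underlying spectrum, $M_*$ for $\pi_*M^e$, and $\Phi M$ for the geometric fixed points.

**Strong evenness** [HM, Gre]. Call $M$ *strongly even* if $\pi_{j\rho-i}M=0$ for all $j$ and for $i=1,2,3$. There is an exact sequence
$$\pi_{V+\sigma}M\to\pi_VM\to M_{|V|}\to\pi_{V+\sigma-1}M\to\pi_{V-1}M.$$
It shows that the condition for $i=3$ may be replaced by evenness of $M^e$, and that strong evenness gives $\pi_{j\rho}M\cong M_{2j}$. The odd slices then vanish, and $P^{2j}_{2j}M=\Sigma^{j\rho}H\underline{M_{2j}}$. So an underlying equivalence of strongly even spectra is an equivalence.

Strongly even spectra are closed under $\Sigma^{\pm\rho}$, extensions, retracts and filtered colimits. A map between them has strongly even cofibre if it is injective on $(-)_*$, and strongly even fibre if it is surjective.

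**The definition of $T^*$.** Let $\mathbb T$ be the circle with its conjugation action. We use the twisted actions, fixed points and Tate constructions of [QS1, QS2]. The ring $\mathrm{THR}(R)=S^\sigma\odot R$ is the free ring with $\mathbb T$-action on $R$.

A *cyclotomic ring* is a $\mathbb T$-ring $C$ with a $\mathbb T$-ring map $C\to C^{t\mu_2}$. If $C$ is bounded below, this gives maps $\varphi,\mathrm{can}:C^{h\mathbb T}\to C^{t\mathbb T}$. A *test ring* is a strongly even, bounded below cyclotomic ring with bounded 2-power torsion in each degree. (Boundedness below is implicit in [AKQ], where it is needed to define $\varphi$.) By definition,
$$\mathrm{gr}^w_{\rm mot}\mathrm{TCR}(R)=\lim_{\mathrm{THR}(R)\to C}F^w(C),\qquad F^w(C)=\mathrm{fib}\big(\varphi-\mathrm{can}:\mathrm{gr}^wC^{h\mathbb T}\to \mathrm{gr}^wC^{t\mathbb T}\big).$$
Here $C$ runs over test rings, and $\mathrm{gr}^w=P_{2w}/P_{2w+2}$ for the slice filtration $P_\bullet$.

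These are algebras over $\mathrm{gr}^*_{\rm sev}\mathbb S$, and reduction means tensoring with the algebra $\mathrm{gr}^*_{\rm sev}\mathbb S/(\bar v_0,\dots,\bar v_n)$. That algebra is an iterated cofibre of classes $\bar v_i$ of weight $2^i-1$ and degree $(2^i-1)\rho$, which restrict to the usual $v_i$. Its weight $0$ part is $k$, or $H\underline{\mathbb Z}_2$ if $n=-1$.

**Quoted results.** For a connective $C_2$-spectrum $Z$, write $C[Z]=C\otimes\Sigma^\infty_+\Omega^\infty Z$. The functor $\mathbb S[-]$ is left adjoint to $gl_1$.

- **(Q1)** For $j\ge1$, the ring $H_*(\Omega^\infty\Sigma^{2j}MU;\mathbb Z)$ is polynomial of finite type on even generators. For $j=0$ it is such an algebra over the group ring of $\mathbb Z$ [RW]. Moreover, $H\underline{\mathbb Z}[\Sigma^{j\rho}MU_{\mathbb R}]$ is a sum of modules $\Sigma^{i\rho}H\underline{\mathbb Z}$ [HH, Theorem 2].
- **(Q2)** Let $W$ be the Thom ring of a map $X\to\Sigma gl_1\mathbb S$. Ring maps $W\to C$ are nullhomotopies of $X\to\Sigma gl_1C$, and each gives an equivalence $C\otimes W\simeq C[X]$ [QZ, Theorems B, C].
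- **(Q3)** Inside the dual Steenrod algebra, $H_*(R^e;\mathbb F_2)=\mathbb F_2[\zeta_1^2,\dots,\zeta_h^2,\zeta_{h+1},\dots]$ [LN, §4]. Also $Q^{2^j}\zeta_j=\zeta_{j+1}$ [BMMS, III.2].
- **(Q4)** The trace $K_3(\mathbb Z)\to \mathrm{THH}_3(\mathbb Z)=\mathbb Z/2$ is onto (Bökstedt; see [Rog]). For $n\ge 0$ the map $K_3(R^e)\to K_3(\mathbb Z_2)$ is onto, because $R^e\to H\mathbb Z_2$ is 2-connected [Wal, §1].
- **(Q5)** Let $W'\to R'$ be a map of ordinary $\mathbb E_\infty$-rings, and let $x\in\pi_*\mathrm{fib}(W'\to R')$. The image of $x$ in $\pi_*\lim_{\mathbb{CP}^1}\mathrm{THH}(R'/W')$ is $\pm t\sigma^2x$, where $\sigma^2$ is the double suspension [HW, Lemma A.4.1].

We also use two standard Künneth calculations over $\mathbb F_2$. The first is that Tor over a regular sequence of even classes $x_i$ gives homotopy $\Lambda(\sigma x_i)$. The squares vanish because they have even positive degree and filtration at most $1$. The second is that Tor over $\Lambda(V)$, with $V$ odd, is the divided power algebra $\Gamma(\sigma V)$. This is even, so the spectral sequence collapses. The suspension $\sigma$ kills decomposables and commutes with Dyer–Lashof operations.

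## 3. The cover

**Lemma 1.** *Let $C$ be a strongly even ring.*

*(a) Suppose that $C$ is bounded below, and that $Z$ is a finite type sum of spectra $\Sigma^{j\rho}MU_{\mathbb R}$ with $j\ge1$. Then $C[Z]$ is strongly even, and $C[Z]_*$ is polynomial of finite type over $C_*$.*

*(b) Suppose that $\mathbb T$ acts on $C$. Then $C^{h\mathbb T}$, $C^{t\mathbb T}$ and the fibre of $C^{h\mathbb T}\to C$ are strongly even. So is $C^{t\mu_2}$, if its underlying spectrum is even.*

*Proof.* (a) Filter $C$ by its slices and apply (Q1). The connectivity of $P_{2j}C$ tends to infinity, so only finitely many slices affect each homotopy group. The underlying Atiyah–Hirzebruch spectral sequence is even, so it collapses.

(b) The space $B\mathbb T=\mathbb{CP}^\infty$ has one cell in each dimension $j\rho$, for $j\ge0$. So $C_{h\mathbb T}$ has a filtration with layers $\Sigma^{j\rho}C$, and $C^{h\mathbb T}$ is the limit of a tower with layers $\Sigma^{-j\rho}C$. The tower is surjective on $\pi_{*\rho}$, so there is no $\lim^1$ term. The Tate construction is an extension $C^{h\mathbb T}\to C^{t\mathbb T}\to\Sigma^\rho C_{h\mathbb T}$.

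Let $L$ be the standard representation of $\mathbb T$. Then $C^{t\mu_2}=\mathrm{colim}_j(S^{jL}\otimes C)^{h\mu_2}$. The Gysin sequence
$$(S^{-L^{\otimes2}}\otimes M)^{h\mathbb T}\to M^{h\mathbb T}\to M^{h\mu_2}$$
exhibits each term as the cofibre of a map of strongly even spectra. Hence $\pi_{*\rho-1}$ and $\pi_{*\rho-2}$ of $C^{t\mu_2}$ vanish. ∎

Put $X=\Sigma^\rho MU_{\mathbb R}$. Let $W$ be the Thom ring of $X\to\Sigma^\rho ku_{\mathbb R}\to\Sigma gl_1\mathbb S$, the Conner–Floyd orientation followed by the $J$-homomorphism. It comes with a ring map $W\to MU_{\mathbb R}$.

The Real orientation $\mathbb{CP}^\infty\to\Omega^\infty X$ lifts the bundle $L-1$, so it Thomifies to a Real orientation $t$ of $W$. This gives a homotopy ring map $MU_{\mathbb R}\to W$ [HK]. Let $v_i\in W_*$ be the coefficient of $t^{2^i}$ in $[2](t)$, and let $I$ be the sequence $(v_0,\dots,v_n)$.

**Lemma 2.**

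*(a) $W$ is strongly even, and $W_*$ is a polynomial $\mathbb Z_2$-algebra of finite type.*

*(b) Let $C'\to C$ be a ring map with strongly even fibre, and put $U=\mathrm{fib}(gl_1C'\to gl_1C)$. Then $\pi_{j\rho-1}U=0$ for $j\ge1$, and every ring map $W\to C$ lifts to $C'$.*

*(c) Every $\mathbb T$-ring map from $\mathrm{THR}(W)$ to a strongly even $C$ factors $\mathbb T$-equivariantly through the collapse $\mathrm{THR}(W)\to W$.*

*Proof.* (a) As a homotopy ring, $W$ is a retract of $MU_{\mathbb R}\otimes W\simeq MU_{\mathbb R}[X]$. Apply Lemma 1(a), and recall that a graded retract of a connected polynomial algebra is polynomial.

(b) On each fixed-point space, $\Omega^\infty U$ is a union of components of $1+\Omega^\infty\mathrm{fib}(C'\to C)$. Since $j\rho-1$ is an actual representation, the first claim follows. By (Q2), the obstruction to lifting is a map $X\to\Sigma U$. It is null, because $X$ is built from cells $S^{j\rho}$ with $j\ge1$.

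(c) By (b) and Lemma 1(b), the restriction $W\to C$ lifts to $C^{h\mathbb T}$. So it is equivariant for the trivial action on $W$. Its composite with the collapse is the given map, because $\mathrm{THR}(W)$ is free on $W$. ∎

Since $W_*$ is torsion-free, $(W^{t\mu_2})_*=W_*((t))/[2](t)$ is even. So (c) applies to $\mathrm{THR}(W)\to\mathrm{THR}(W)^{t\mu_2}\to W^{t\mu_2}$. This makes $\mathrm{THR}(W)\to W$ a map of cyclotomic rings. Applying (b) to $R\to0$ gives a ring map $W\to R$. Define cyclotomic rings
$$A=\mathrm{THR}(R),\qquad B=A\otimes_{\mathrm{THR}(W)}W,\qquad B^m=B^{\otimes_A(m+1)}=\mathrm{THR}(R/W^{\otimes(m+1)}).$$
We write $\bar A$, $\bar B$ and $\bar B^m$ for their base changes along $R\to k$.

**Proposition 3.** *$B$ is a test ring, and $I$ is a regular sequence on $B_*$.*

*Proof.* The map $W_*\to R_*$ is onto, because the $v_i$ of any orientation generate $R_*$. Its kernel is generated by a regular sequence of classes $x_i$, of degrees $2d_i$. All $d_i$ are positive, except for one generator $x_0=2$ when $n=-1$.

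Lift $x_i$ to $\bar x_i\in\pi_{d_i\rho}W$. The map $\bigotimes_iW/\bar x_i\to R$ is an underlying equivalence of strongly even spectra, hence an equivalence. So, as a $k$-module,
$$E:=k\otimes_WR\simeq\bigotimes_i\,(k\oplus\Sigma^{d_i\rho+1}k).\tag{2}$$
The ring $\bar B$ is the reduced tensor $S^\sigma\wedge E$ in augmented $k$-algebras. Writing $N$ for the norm, the cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives
$$\bar B\simeq E\otimes_{N(E^e)}N(k^e).\tag{3}$$

*Step 1: underlying homotopy.* We have $E_*=\Lambda(\sigma x_i)$ and $\bar B^e=\mathbb F_2\otimes_{E^e}\mathbb F_2$. So $\bar B_*$ has associated graded $\Gamma(\sigma^2x_i)$, with Poincaré series $\prod_i(1-s^{2d_i+2})^{-1}$.

*Step 2: every class in $\bar B_{2j}$ lifts to $\pi_{j\rho}\bar B$.* Put $U=\mathrm{fib}(gl_1W\to gl_1R)$ and $Z=\bigoplus_i\Sigma^{d_i\rho}MU_{\mathbb R}$. By Lemma 2(b), the classes $1+\bar x_i\in\pi_{d_i\rho}U$ extend over the remaining cells to a map $Z\to U$.

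This is a ring map $\mathbb S[Z]\to W$ whose composite to $R$ factors through the augmentation $\mathbb S[Z]\to\mathbb S$. It induces a map of augmented $k$-algebras
$$k[\Sigma Z]=k\otimes_{\mathbb S[Z]}\mathbb S\longrightarrow E.$$
On underlying homotopy, this is a map of exterior algebras on odd generators which hits every $\sigma x_i$. It therefore has a ring section, so it is onto on Tor. Applying $S^\sigma\wedge-$ gives a map $k[\Sigma^\rho Z]\to\bar B$ which is onto on underlying homotopy. Its source is strongly even, which proves the claim.

*Step 3: counting.* Lift a basis of $\bar B_*$. This gives an underlying equivalence $f:G\to\bar B$, where $G$ is a sum of modules $\Sigma^{j\rho}k$.

On homotopy, $\Phi k\to k^{tC_2}$ is the inclusion $\mathbb F_2[b]\subset\mathbb F_2[b^{\pm1}]$, with $|b|=1$. So $\Phi G\to G^{tC_2}\simeq\bar B^{tC_2}$ is injective on homotopy. Hence so is $\Phi f$.

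By (3), $\Phi\bar B=\Phi E\otimes_{E^e}\mathbb F_2$. Filtering the $E^e$-module $\Phi E$ by its Postnikov tower bounds the Poincaré series of $\Phi\bar B$ by the product of those of $\Phi E$ and $\bar B^e$. By (2), this product is
$$\frac1{1-s}\prod_i\frac{1+s^{d_i+1}}{1-s^{2d_i+2}}=\frac1{1-s}\prod_i\frac1{1-s^{d_i+1}}.$$
This is the Poincaré series of $\Phi G$. Thus $\Phi f$ and $f$ are equivalences, and $\bar B$ is strongly even.

*Step 4: from $\bar B$ to $B$.* We have $\bar B=B/(\bar v_0,\dots,\bar v_n)$. Let $M$ be a partial quotient for which $M/\bar v_i$ is strongly even. Then $\bar v_i$ acts surjectively on $\pi_{*\rho-a}M$ for $a=1,2,3$. These groups are derived 2-complete, and they vanish for $*\le0$ because $M$ is connective. So they are zero.

By descending induction, all partial quotients are strongly even, including $B$. In particular $I$ is regular on $B_*$. Finally, $B_*$ is torsion-free if $n\ge0$, and is killed by $2$ if $n=-1$. ∎

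**Proposition 4.** *Each $B^m$ is a test ring, $B^m_*$ is free over $B_*$, and*
$$\mathrm{gr}^w_{\rm mot}\mathrm{TCR}(R)\simeq\mathrm{Tot}\,F^w(B^\bullet).$$

*Proof.* Let $C$ be a test ring under $A$. The Thom isomorphism gives $W\otimes_{\mathrm{THR}(W)}W=S^\rho\odot W\simeq W[\Sigma^\rho X]$. So by Lemma 2(c),
$$C\otimes_AB=C\otimes_{\mathrm{THR}(W)}W\simeq C[\Sigma^\rho X].\tag{4}$$
By Lemma 1(a) this is again a test ring, and its underlying homotopy is free over $C_*$. Iterating from $C=B$ proves the first two claims.

Lemma 2(c) also gives a retraction of $\mathbb T$-rings $C\otimes_AB\to C$. So the Čech nerve $C\to C\otimes_AB^\bullet$ is split as a diagram of $\mathbb T$-rings. The source and target of $\varphi-\mathrm{can}$ depend only on the $\mathbb T$-action. Hence $F^w(C)\simeq\mathrm{Tot}\,F^w(C\otimes_AB^\bullet)$.

Now take the limit over $C$. The functor $C\mapsto C\otimes_AB^m$, from test rings under $A$ to test rings under $B^m$, is a left adjoint. Restriction along it therefore preserves limits of diagrams. Its target has the initial object $B^m$, so $\lim_CF^w(C\otimes_AB^m)=F^w(B^m)$. ∎

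## 4. Removing the equivariance

Define cosimplicial commutative rings
$$\mathcal N^m=\big((B^m)^{h\mathbb T}\big)_*/I,\qquad \mathcal P^m=\big((B^m)^{t\mathbb T}\big)_*/I,\qquad \mathcal H^m=B^m_*/I=\bar B^m_*.$$
They are graded by *weight*, which is half the degree and is written as a subscript. We regard elements of cosimplicial degree $0$ as elements of every degree through the vertex $0$.

The orientation gives $t\in\mathcal N^0_{-1}$. Since $B^m_*$ is even and $I$ is regular on it, $I$ is also regular on the homotopy of $(B^m)^{h\mathbb T}$ and $(B^m)^{t\mathbb T}$. Moreover, $\mathcal N$ is $t$-torsion-free and $t$-adically complete in each weight, and
$$\mathcal N/t=\mathcal H,\qquad\mathcal P=\mathcal N[t^{-1}],\qquad\mathcal P_w=t^{-w}\mathcal N_0.\tag{5}$$
The last equality holds because $\mathcal H$ has no negative weights. The map $\mathrm{can}$ is the inclusion. Let
$$\mathrm{Syn}=\mathrm{fib}(\varphi-\mathrm{can}:\mathcal N\to\mathcal P).$$
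This is a differential graded algebra with $\mathrm{Syn}^i=\mathcal N^i\oplus\mathcal P^{i-1}$. We need its product only in characteristic 2, where it is
$$(a,p)(a',p')=(a\cup a',\ p\cup a'+\varphi(a)\cup p').$$

Call a $C_2$-spectrum $M$ *constant* if $M^{C_2}\to M^e$ is an equivalence. Constant spectra are closed under limits and colimits. An underlying equivalence between constant spectra is an equivalence.

**Proposition 5.** *$\Sigma^{-w\rho}T^w$ is constant. Restriction gives isomorphisms $\pi_{w\rho-i}T^w\cong H^i(\mathrm{Syn}_w)$, compatible with products.*

*Proof.* By Lemma 1(b), $\Sigma^{-w\rho}F^w(C)$ is the fibre of a map between Eilenberg–Mac Lane spectra of constant Mackey functors. So it is constant. This property survives the limit over $C$ and the cofibres by the $\bar v_i$.

Now compute the underlying spectrum by Proposition 4. The cofibres commute with $\mathrm{Tot}$. On each term they are ordinary quotients, because $I$ is regular. ∎

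Until the end of §6, all spectra are underlying spectra.

## 5. The structure of the complex

For a coaugmented cosimplicial spectrum $M\to M^\bullet$ with even terms, write
$$e:\pi_{2w-1}M\to H^1(\pi_{2w}M^\bullet)$$
for the natural edge map. On a cosimplicial commutative $\mathbb F_2$-algebra, levelwise squaring is a natural endomorphism, which we call $\mathrm{Fr}$.

**Lemma 6.** *There are a cocycle $\mu\in\mathcal H^0_q$ and classes $\ell_j\in H^1(\mathcal H_{2^j})$, for $1\le j\le h$, with the following properties.*

*(a) $\mu$ is a non-zero-divisor in every $\mathcal H^m$.*

*(b) The products $\mu^a\ell_S$, for $a\ge0$, form an $\mathbb F_2$-basis of $H^*\mathcal H$.*

*(c) $\mathrm{Fr}\,\ell_j=\ell_{j+1}$ for $j<h$. If $n\ge0$, then $\pi_3\bar A=\mathbb F_2$, and $e$ sends its generator to $\ell_1$.*

*Proof.* We have $\bar A=\mathbb F_2\otimes_{\mathbb F_2\otimes R}\mathbb F_2$. By (Q3), its Künneth spectral sequence is exterior on the classes $a_j=\sigma(\zeta_j^2)$ for $j\le h$ and $\sigma\zeta_j$ for $j>h$. These have filtration $1$, so it collapses. Again by (Q3),
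$$(\sigma\zeta_j)^2=Q^{2^j}\sigma\zeta_j=\sigma\zeta_{j+1}\quad(j>h),\qquad Q^{2^{j+1}}a_j=a_{j+1}\quad(j<h).$$

Similarly, $D=\mathbb F_2\otimes_{\mathbb F_2\otimes W}\mathbb F_2$ has homotopy $\Lambda(V)$, where $V$ is the suspension of the indecomposables of $H_*(W;\mathbb F_2)$. This homology is even. Its image in $H_*(R;\mathbb F_2)$ contains that of $H_*(MU;\mathbb F_2)$, hence every $\zeta_j^2$. So $V$ maps onto $V_1=\langle a_1,\dots,a_h\rangle$. Therefore
$$\bar A_*=\Lambda(V_1)[\mu],\qquad\mu=\sigma\zeta_{h+1}.$$

Now $\bar B^m=\bar A\otimes_{D^{\otimes(m+1)}}\mathbb F_2$. So the Künneth filtration of $\mathcal H^m$ has associated graded
$$\mathbb F_2[\mu]\otimes\Gamma\big(\sigma\ker(V^{\oplus(m+1)}\to V_1)\big),$$
naturally in $[m]$. This proves (a).

Write $V=V_0\oplus V_1$, with $V_0$ the kernel of $V\to V_1$. The cosimplicial divided power algebra above is the tensor product of the Amitsur complex of $\Gamma(\sigma V_0)$ and the cobar complexes of the coalgebras $\Gamma(\sigma a_j)$. The first has cohomology $\mathbb F_2$. Each of the others is dual to the bar complex of a polynomial ring in one variable. Its cohomology has a basis consisting of $1$ and one class in $H^1$ of weight $2^j$.

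Thus the cohomology of the associated graded has the same dimension as $\bar A_*$ in each total degree. The fibre of $\bar A\to\bar B$ is 1-connective, so the descent spectral sequence $H^*\mathcal H\Rightarrow\bar A_*$ converges. Hence this spectral sequence and that of the filtration both collapse, which gives (b). The group $\pi_{2^{j+1}-1}\bar A$ is spanned by $a_j$, so $\ell_j=e(a_j)$.

For (c), map $\bar A$ to the equalizer of $\bar B^0\rightrightarrows\bar B^1$. The class $a_j$ goes to $\delta(c)$, where $\delta$ is the boundary map and $c\in\pi_{2^{j+1}}\bar B^1$ represents $\ell_j$. Dyer–Lashof operations are stable, so they commute with $\delta$. Hence $a_{j+1}$ goes to $\delta(Q^{2^{j+1}}c)=\delta(c^2)$. ∎

Put $v=v_h\in\mathcal N^0_{q-1}$. Modulo $I$ this class does not depend on the orientation. So it is a cocycle, and $\varphi(v)=v$. Let $t_1\in\mathcal N^1$ be the image of $t$ at the vertex $1$.

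**Lemma 7.**

*(a) If $n\ge0$, then $\ell_1$ lifts to a cocycle $y\in\mathcal N^1_2$ such that $\varphi(y)-y$ is a coboundary in $\mathcal P$.*

*(b) $t_1=t(1+t^2z)$ for some $z\in\mathcal N^1_2$. If $n\ge0$, then $z$ represents $\ell_1$ modulo $t$.*

*(c) $v=t\mu$ for a lift of $\mu$ to $\mathcal N^0_q$, again written $\mu$.*

*(d) $\varphi(\mu)=t^{-q}c$ for a unit $c\in\mathcal N^0_0$ with $c\equiv1\pmod t$. In particular, $\varphi(t)\in v\mathcal P$.*

*Proof.* (a) By (Q4), some class in $K_3(R)$ has nonzero trace in $\pi_3\bar A$. Its image in $\pi_3A^{h\mathbb T}$ comes from $\mathrm{TC}_3(R)$, so $\varphi$ and $\mathrm{can}$ agree on it. Apply $e$ and Lemma 6(c).

For (b) and (c), let $J_m=\ker\big((W^{\otimes(m+1)})_*\to R_*\big)$, and let $\mathfrak m$ be the graded maximal ideal. By (Q5), every $x\in J_m$ satisfies
$$x\equiv t\,\sigma^2x\pmod{t^2}\quad\text{in }\mathcal N^m.$$
Step 1 of Proposition 3 applies equally to $W^{\otimes(m+1)}$, whose homotopy is also polynomial. It shows that $\sigma^2:J_m/\mathfrak mJ_m\to\mathcal H^m$ is injective, and that its image contains $\mathcal H_2^m$ if $n\ge0$.

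(b) The two orientations of $W\otimes W$ are related by $t_1=t+b_1t^2+b_2t^3+\cdots$. All $b_i$ lie in $J_1$, and $b_1$ is a cocycle. This gives the formula, with $z\equiv\sigma^2b_1\pmod t$.

Let $n\ge0$. If $\sigma^2b_1$ were a coboundary, we would have $b_1\equiv dx\pmod 2$ for some $x\in W_2$. This is impossible: in $\pi_2(MU\otimes MU)$, every coboundary is divisible by $2$ and $b_1$ is not. So $\sigma^2b_1$ represents the only nonzero class $\ell_1$ of $H^1(\mathcal H_2)$.

(c) The class $v_h\in W_*$ is nonzero in $\mathfrak m/\mathfrak m^2$, as one sees by mapping to $MU_*$. Subtracting a decomposable polynomial in $v_1,\dots,v_n$ moves it into $J_0$. Hence $v$ is divisible by $t$, and $v/t$ is nonzero modulo $t$. By (b), $v/t$ is a cocycle modulo $t$. It has weight $q$, so it reduces to $\mu$.

(d) The class $t$ maps to zero in $B_*$, so $\varphi(t)$ maps to zero in the homotopy of $B^{t\mu_2}$. The Gysin sequence gives $B^{t\mu_2}=B^{t\mathbb T}/[2](t)$. Using (5), we can therefore write
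$$\varphi(t)=g\cdot[2](t),\qquad\varphi(\mu)=t^{-q}c,\qquad\text{with } g,c\in\mathcal N^0_0.$$
Modulo $I$, the 2-series begins with $vt^q$. Its later coefficients have positive degree, so they lie in $t\mathcal N$. Thus $[2](t)=t^{q+1}(\mu+t\epsilon)$ for some $\epsilon\in\mathcal N^0$, and
$$t\mu=v=\varphi(t)\varphi(\mu)=gc\,t(\mu+t\epsilon).$$
Divide by $t$ and reduce modulo $t$. Since $\mathcal H^0_0=\mathbb F_2$ and $\mu\ne0$, we get $c\equiv1$. By completeness, $c$ is a unit. ∎

Put $y_j=y^{2^{j-1}}$ for $1\le j\le h$. By naturality of $\mathrm{Fr}$, this is a cocycle lifting $\ell_j$, and $\varphi(y_j)-y_j$ is a coboundary. Choose $\lambda_j\in H^1(\mathrm{Syn}_{2^j})$ lifting $[y_j]$. Let $\partial\in H^1(\mathrm{Syn}_0)$ be the class of $(0,1)$. We write $y_S$ for the cup product of the $y_j$, $j\in S$, in increasing order.

## 6. Proof of the theorem

**Step 1: cancel an acyclic subcomplex.** By Lemma 6(a) and completeness, $\mu$ and $v=t\mu$ are non-zero-divisors in $\mathcal N$ and $\mathcal P$. Also $t$ is a non-zero-divisor in the cosimplicial ring $\mathcal K=\mathcal N/\mu$, and $\mathcal P/v=\mathcal K[t^{-1}]$.

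On the subcomplex $t\mathcal N/v\mathcal N$ of $\mathcal N/v$, the map $\varphi$ is zero by Lemma 7(d). The map $\mathrm{can}$ sends this subcomplex isomorphically onto $t\mathcal K$. Cancelling the two gives a quasi-isomorphism of right $\mathrm{Syn}$-modules
$$\mathrm{Syn}/v\ \simeq\ \mathrm{fib}(\varphi-\mathrm{can}:\mathcal H\to\mathcal Q),\qquad\mathcal Q=\mathcal K[t^{-1}]/t\mathcal K.\tag{6}$$

**Step 2: the cohomology of $\mathcal Q$.** Filter $\mathcal Q$ by the order $r\ge0$ of the pole in $t$. The layers are $t^{-r}\mathcal H/\mu$. By Lemma 6, their cohomology has the basis $t^{-r}\ell_S$.

Suppose that $r$ is an odd multiple of $2^{j-1}$, with $1\le j\le h$. In characteristic 2, Lemma 7(b) gives
$$d(t^{-r})=t^{-r}\big((1+t^2z)^{-r}-1\big)=t^{-r+2^j}\big(z^{2^{j-1}}+O(t)\big).$$
By Lemma 6(c), $z^{2^{j-1}}$ represents $\ell_j$. Also, $\varphi(\mu)$ is a cocycle modulo $v$, because $\mu$ is one modulo $t$. So we have the following cochains of $\mathcal Q$.

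| | Cochain | Range | Leading class |
|---|---|---|---|
| (i) | the cocycle $\varphi(\mu)^ay_S$ | $a\ge0$ | $t^{-aq}\ell_S$ |
| (ii) | the cocycle $t^{-2^{j-1}}y_S$ | $j\notin S$ | $t^{-2^{j-1}}\ell_S$ |
| (iii) | $t^{-r}y_S$ | $j\notin S$, $\ r/2^{j-1}=3,5,7,\dots$ | $t^{-r}\ell_S$ |
| (iv) | $d(t^{-r}y_S)$ | as in (iii) | $t^{-r+2^j}\ell_{S\cup\{j\}}$ |

Every basis element $t^{-r}\ell_S$ occurs exactly once in the last column. So these cochains span a filtered subcomplex whose inclusion is a quasi-isomorphism on every layer. The filtration is exhaustive and bounded below, so the inclusion is a quasi-isomorphism. Rows (iii) and (iv) cancel. Hence rows (i) and (ii) form a basis of $H^*\mathcal Q$.

**Step 3: the cohomology modulo $v$.** The map $H^*\mathcal H\to H^*\mathcal Q$ in (6) commutes with right multiplication by the $\lambda_j$. It kills $1$. For $a>0$ it sends $\mu^a$ to $\varphi(\mu)^a$, since $\mu=0$ in $\mathcal K$.

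So its kernel has the basis $\ell_S$. Its cokernel has a basis consisting of the $y_S$ and the classes of row (ii). Let $\xi_j\in H^1(\mathrm{Syn}/v)$ be the boundary of $t^{-2^{j-1}}\in H^0\mathcal Q$. The long exact sequence shows that $H^*(\mathrm{Syn}/v)$ has the basis
$$\lambda_S,\qquad\partial\lambda_S,\qquad\xi_j\lambda_S\quad(j\notin S).\tag{7}$$

**Step 4: lifting the basis.** If $n=-1$, then $v=2$ and (7) consists of $1$ and $\partial$. By 2-completeness, $H^*\mathrm{Syn}=\mathbb Z_2\{1,\partial\}$.

Now let $n\ge0$. In weight $w<0$ the map $\mathrm{can}$ is bijective. By Lemma 7(d) and (5),
$$\varphi\big((t^i\mathcal N)_w\big)\subseteq v^i\mathcal P_{w-i(q-1)}\subseteq t^{iq-w}\mathcal N.$$
So $\varphi$ strictly raises the $t$-adic filtration in weight $w$, and $\mathrm{Syn}_w$ is acyclic. It follows that $\mathrm{Syn}_0\simeq(\mathrm{Syn}/v)_0$, which has no $H^2$ by (7).

The obstruction to lifting $\xi_j$ to $H^1\mathrm{Syn}$ lies in $H^2(\mathrm{Syn}_w)$ with $w=2^{j-1}-q+1\le0$. So $\xi_j$ lifts to a class $\Xi_j$, and the products (1) lift the basis (7). Thus $v$ acts injectively on $H^*\mathrm{Syn}$, with cokernel $H^*(\mathrm{Syn}/v)$. Since the weights are bounded below, $H^*\mathrm{Syn}$ is the free $\mathbb F_2[v]$-module on the products (1).

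**Step 5: return to $C_2$-spectra.** By Proposition 5, each class in $H^i(\mathrm{Syn}_w)$ lifts uniquely to $\pi_{w\rho-i}T^w$, compatibly with products. For $n\ge0$, the basis of $H^*(\mathrm{Syn}_w)$ therefore defines a map of $k$-modules
$$\bigoplus\Sigma^{w\rho-i}k\longrightarrow T^w.$$
After applying $\Sigma^{-w\rho}$, this is an underlying equivalence of constant spectra. So it is an equivalence. For $n=-1$, use $H\underline{\mathbb Z}_2$ in place of $k$. Taking $\pi_\star$ proves the theorem. ∎

In particular, $T^*/\bar v_{n+1}$ is a sum of $2^{n+2}+(n+1)2^n$ suspensions of $k$. This is the finiteness behind the Lichtenbaum–Quillen statement of [AKQ].

## 7. Complement: the answer is not an exterior algebra

This section is not needed for the proof. It shows that the theorem cannot be strengthened by reading the span of the $\lambda_S$ as an exterior algebra.

**Proposition 8.** *If $n\ge1$, then $\lambda_1^2\neq0$.*

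*Proof.* Modulo $t$, the cochains $z$ and $y$ are cohomologous, and $H^1(\mathcal H_3)=0$. So after multiplying $t$ by units of the forms $1+t^2a$ and $1+t^3a'$, we may assume that $t_1/t=1+t^2y+t^4f$ for some $f\in\mathcal N^1_4$.

Label the images of cochains in $\mathcal N^2$ by their vertices. Expanding $t_2/t=(t_1/t)(t_2/t_1)$ gives
$$df\equiv y_{01}y_{12}+t^2\big(y_{01}^2y_{12}+y_{01}f_{12}+f_{01}y_{12}\big)\pmod{t^3}.$$
It follows that $d(yf+y^3)\equiv y_{01}f_{12}+f_{01}y_{12}\pmod t$. Hence $[y]^2=t^2\ell_2\ell_1$ in $H^2(\mathcal N/t^3)$.

In weight $4$, the group $H^1(\mathcal N/t^2)$ is spanned by $y_2$, which is a cocycle in $\mathcal N$. So $H^2(t^2\mathcal N/t^3\mathcal N)\to H^2(\mathcal N/t^3)$ is injective in that weight. Therefore $[y]^2\ne0$. ∎
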